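\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\sD{\mathsf{D}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Secant series on cuspidal curves and geometric Tevelev degrees of blow-ups of $\bP^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lian counted the maps of degree $d$ from a general pointed curve to $\bP^r$ that send the marked points to general points. We solve the same problem for maps that must also pass $k$ times through a further point. This gives the geometric Tevelev degrees of the blow-up of $\bP^r$ at a point, in every dimension, genus and curve class. The case $k=0$ is Lian's count. For $k>0$, values were previously available in genus $0$ and in large degree. For the blow-up along a linear space of any dimension, we obtain the answer for all but finitely many classes in each genus. The main input is a dimension bound for secant planes on rational curves with moving cusps.
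\end{abstract}

\maketitle

\section{Introduction}

\subsection{New results}\label{sec:new}

Let $X$ be the blow-up of $\bP^r$ along a linear space of dimension $s$, where $0\le s\le r-2$. A map $f:C\to X$ has \emph{class $(d,k)$} if it has degree $d$ against the hyperplane class and degree $k$ against the exceptional divisor. Fix integers $d\ge k\ge0$, $g\ge0$ and $n\ge r+1$ with
\begin{equation}\label{eq:num}
(r+1)d-(r-s-1)k=r(n+g-1).
\end{equation}
Take $(C,p_1,\ldots,p_n)$ general of genus $g$, and take $x_1,\ldots,x_n\in X$ general. Let $M$ be the scheme of maps $f:C\to X$ of class $(d,k)$ with $f(p_i)=x_i$ for all $i$. Condition \eqref{eq:num} says that $M$ has expected dimension zero.

\begin{thm}\label{thm:point}
If $X$ is the blow-up of $\bP^r$ at a point, then $M$ is finite of length
\[
\int_G\bigl((\xi+b)\sigma_{1^{r-1}}+\sigma_{1^r}\bigr)^g
\sum_{i+j+l+z=n-r-1}\binom{i+z}{i}\frac{(j+l+r)!}{j!\,l!\,r!}\;
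\xi^l\,b^z\,\sigma_{1^r}^j\,\sD^{r-i}_{n-i-j}(a).
\]
\end{thm}

We explain the notation for arbitrary $s$. Put
\[
N=r+1,\qquad N'=r-s,\qquad N''=s+1.
\]
The variety $G$ parametrizes triples $(\delta,U',U)$. Here $\delta$ is a non-zero polynomial in one variable of degree at most $k$, taken up to scaling. The spaces $U'$ and $U$ consist of polynomials of degree at most $d-k$ and $d$, have dimensions $N'$ and $N$, and satisfy $\delta U'\subset U$. Thus $G$ is a Grassmann bundle over $\bP^k\times\Gr(N',d-k+1)$, and is a projective bundle when $s=0$.

We write $\xi$ for the hyperplane class of $\bP^k$. We write $a=(a_1,\ldots,a_{N'})$ and $b=(b_1,\ldots,b_{N''})$ for the Chern roots of the duals of $U'$ and $U/\delta U'$. The elementary symmetric polynomials are denoted $e_j$, so that $\sigma_{1^j}=e_j(a)$. Finally, for $1\le\nu\le m$, set
\begin{equation}\label{eq:D}
\sD^\nu_m(t_1,\ldots,t_h)=(t_1\cdots t_h)^{m-\nu}\sum_w\frac{1}{t_{w_1}\cdots t_{w_{m-1}}}.
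\end{equation}
The sum is over words $w\in\{1,\ldots,h\}^{m-1}$ having $w_i>w_{i+1}$ for exactly $\nu-1$ indices $i$. This is a symmetric polynomial, see \S\ref{sec:toric}. For other values of $\nu,m$, we set $\sD^\nu_m=0$.

For centers of any dimension, define
\begin{align}
\Theta&=\xi\,e_{N'-1}(a)e_{N''-1}(b)+e_{N'-1}(a)e_{N''}(b)+e_{N'}(a)e_{N''-1}(b),\label{eq:Theta}\\
\Gamma&=\sum_{h+i+j+l+z=n-1}\binom{i+z}{i}\frac{(h+j+l)!}{h!\,j!\,l!}\;
\xi^l\,e_{N'}(a)^j\,e_{N''}(b)^z\,\sD^{N'-i}_{n-i-j}(a)\,\sD^{N-h}_{n-h-z}(b).\label{eq:Gamma}
\end{align}

\begin{thm}\label{thm:linear}
Let $s$ be arbitrary.
\begin{enumerate}
\item[(a)] If $2(d-n)\le g+1$, then $M$ is finite of length $\int_G\Theta^g\,\Gamma$.
\item[(b)] If $k>(s+1)(n+g-1-d)$, then $M$ is empty.
\end{enumerate}
\end{thm}

The length of $M$ is the geometric Tevelev degree of $X$ whenever the latter is defined. We show that $M$ is reduced if $k=0$ or $d\ge g+r$ (Proposition \ref{prop:reduced}). It is also reduced if $n\ge g+1$ \cite[Proposition 13]{LP} or $r=2$ \cite{CL2}. We do not prove reducedness in the remaining cases, where our formulas count maps with their multiplicities in $M$. In all cases, only morphisms from the smooth curve $C$ contribute.

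For $s\ge1$ and $k\ge1$, Theorem \ref{thm:linear} does not cover the range
\[
\frac g2+1\le d-n\le g-1-\frac{k}{s+1}.
\]
By \eqref{eq:num}, this range contains finitely many classes for each $(r,s,g)$. It is empty when $g\le5$.

\subsection{Tevelev degrees of blow-ups}

The geometric Tevelev degree of a smooth projective variety $X$ is the degree of $\mathcal M_{g,n}(X,\beta)\to\mathcal M_{g,n}\times X^n$. It is defined when the expected relative dimension is zero and the dominating components are generically smooth of the expected dimension. In low degree, it often differs from the corresponding Gromov--Witten invariant. Lian \cite[Theorem 1.1]{L} determined it for $X=\bP^r$ in all degrees. His maps avoid a general linear space of codimension at least $2$, so they are the maps counted by Theorem \ref{thm:point} when $k=0$.

For the blow-up at a point, Cela--Lian \cite{CL1} computed the degrees in genus $0$ and in large degree. For any $s$, the genus $0$ answer is $\binom{(s+1)(n-d-1)}{k}$, read as zero if the top entry is less than $k$. This is due to Lian--Sakran \cite{LS}, see also \cite{CL3}.

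The closest earlier work is \cite{CL2}. There, Cela--Lian construct a space of complete quasimaps and conjecture that the Tevelev degrees of $X$ are intersection numbers on it. They prove the conjecture for $r=2$ and leave the evaluation of those numbers open. They identify the obstacle in higher dimension as a missing Brill--Noether statement with additional vanishing conditions. We use a different compactification, and do not address the conjecture itself. The case $r=2$ of Theorem \ref{thm:point} gives an explicit answer to the question on plane curves with a $k$-fold point with which \cite{CL2} opens.

\begin{ex}
For $(r,s,g,n,d,k)=(3,1,0,6,4,1)$, Theorem \ref{thm:linear} gives $12-16+6=2$, in agreement with \cite{LS}.

Now take $(r,s,g,n,d,k)=(2,0,4,4,5,1)$, where the line bundles involved are special. Theorem \ref{thm:point} gives
\[
\int_G\bigl((\xi+b)\sigma_1+\sigma_{11}\bigr)^4\bigl(2b\sigma_1+6\xi\sigma_1+\sigma_2+3\sigma_{11}\bigr)=22.
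\]
This can be compared with a classical calculation. The plane quintic models of $C$ are the projections of the canonical curve from its points $q$. Take the $p_i$ as coordinate points of $\bP^3$. The conditions then ask for a second point of $C$ on the line $\langle q,Tq\rangle$, where $T$ is a general diagonal matrix. Such pairs are zeros of a section of a rank $2$ bundle on $C\times C$ with $c_2=48$. The diagonal accounts for $26$ of them.
\end{ex}

\subsection{Torus orbits and moving cusps}

As in \cite{L}, we express the conditions $f(p_i)=x_i$ through a torus orbit. The points $x_i$ determine a flag $V'\subset V\subset\bC^n$. The values at the $p_i$ of the sections defining $f$ must fill out torus translates of $V'$ and $V$. We compactify the torus and ask only that these values be \emph{contained} in the limiting subspaces. The resulting intersection number is computed by toric methods.

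Most of the work lies in excluding degenerate solutions. For this, we specialize $C$ to a cuspidal rational curve, following Eisenbud--Harris \cite{EH}. We then hold the secant divisor fixed and let the cusps move to infinity. The idea of separating the secant divisor from most of the genus comes from Farkas \cite{Fa}. Here we must also keep track of ramification at infinity, which we do with a form of the Diaconis--Graham inequality \cite{DG}.

\subsection{Outline}

Background is collected in \S\ref{sec:prelim}, and the dimension bound is proven in \S\ref{sec:cusps}. In \S\ref{sec:counts}, we identify $M$ with a zero scheme on a complete space. Its length is computed in \S\ref{sec:integral}.

\subsection{Conventions}

The ground field is $\bC$, and cohomology has rational coefficients. A scheme whose dimension is bounded by a negative number is empty. Subsets of $\{1,\ldots,n\}$ are identified with reduced divisors supported on the $p_i$.

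\section{Preliminaries}\label{sec:prelim}

\subsection{Secant series}

A \emph{secant series} on $C$ consists of:
\begin{itemize}
\item line bundles $L',L$ of degrees $d-k,d$;
\item a non-zero map $\delta:L'\to L$, up to scaling;
\item subspaces $U'\subset H^0(L')$ and $U\subset H^0(L)$ of dimensions $N',N$, with $\delta U'\subset U$.
\end{itemize}
These are the inclusions of linear series of \cite{CHZ,CL2}. They form a projective scheme $\cG$ of expected dimension
\[
\rho=k+N'(d-k+1-N')+N''(d+1-N)-rg.
\]
When $g=0$, we have $\cG=G$. For general $C$, the scheme $\cG$ is empty or pure of dimension $\rho$, by a theorem of Farkas \cite[Theorem 0.1]{Fa}, in the form given in \cite[\S2.3]{CL2}. This does not require \eqref{eq:num}. When \eqref{eq:num} holds,
\begin{equation}\label{eq:rho}
\rho=rn+1-N'^2-N''N.
\end{equation}

\subsection{Wronskians}\label{sec:wr}

A space $S$ of polynomials of dimension $\sigma$ has $\sigma$ distinct \emph{degrees} $d_1,\ldots,d_\sigma$. Its Wronskian $\Wr(S)$ has degree $\sum d_j-\binom\sigma2$.

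On a smooth curve, a linear series of given degree and dimension is determined up to finitely many choices by its ramification divisor. Indeed, this divisor determines the line bundle up to torsion of bounded order. For a fixed line bundle, the Wronski map is finite, because it pulls $\mathcal O(1)$ back to the Pl\"ucker bundle.

\subsection{Torus orbits}\label{sec:toric}

Let $1\le\nu\le n$. Given $\alpha\in\mathbb R^n$, let $\tau$ be its $\nu$-th smallest coordinate, and set
\[
F=\{i:\alpha_i<\tau\},\qquad A=\{i:\alpha_i=\tau\},\qquad Z=\{i:\alpha_i>\tau\}.
\]
The partitions $(F,A,Z)$ that arise are those with $|F|<\nu\le|F|+|A|$. They index the cones of a smooth complete fan in $\mathbb R^n/\mathbb R(1,\ldots,1)$. Let $\Pi_{\nu,n}$ be its toric variety, with torus $T=(\bC^*)^n/\bC^*$. For example, $\Pi_{1,n}=\bP^{n-1}$. The orbit indexed by $(F,A,Z)$ is $(\bC^*)^A/\bC^*$, and its closure is $\Pi_{\nu-|F|,|A|}$.

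Let $V\subset\bC^n$ be a subspace of dimension $\nu$ whose Pl\"ucker coordinates are all non-zero. Write $V(-F)$ for the subspace of vectors vanishing on $F$. It has dimension $\nu-|F|$ and restricts injectively to $\bC^A$. The fan above refines the normal fan of the hypersimplex, so $\lambda\mapsto\lambda V$ extends to a morphism $\Pi_{\nu,n}\to\Gr(\nu,n)$. It sends the point $\lambda\in(\bC^*)^A$ of the orbit $(F,A,Z)$ to
\begin{equation}\label{eq:limit}
\bC^F\oplus\lambda\cdot V(-F)|_A\oplus0\ \subset\ \bC^F\oplus\bC^A\oplus\bC^Z.
\end{equation}

For $n\ge2$ and a partition $\pi$ of $n-1$, the integral of the Schubert class $\sigma_\pi$ over $\Pi_{\nu,n}$ is the number of standard Young tableaux of shape $\pi$ with $\nu-1$ descents. This is a theorem of Klyachko \cite[Theorem 3.3]{K}, see also \cite{L2}. When $\nu=n$, both numbers are zero.

Let $Q$ be the universal quotient bundle, and write $Q\otimes t$ for its twist by a line bundle of class $t$. The Cauchy identity gives
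\[
\prod_{j=1}^h c_{\rm top}(Q\otimes t_j)=(t_1\cdots t_h)^{n-\nu}\sum_\pi\sigma_\pi\,s_\pi(t_1^{-1},\ldots,t_h^{-1}).
\]
Under RSK, the descents of a word are those of its recording tableau. Therefore
\begin{equation}\label{eq:Dint}
\int_{\Pi_{\nu,n}}\prod_{j=1}^h c_{\rm top}(Q\otimes t_j)=\sD^\nu_n(t_1,\ldots,t_h).
\end{equation}
This also holds for $n=1$, where both sides equal $1$.

\section{Secant series on cuspidal curves}\label{sec:cusps}

Condition \eqref{eq:num} is not used in this section.

\subsection{Moving the cusps}

\begin{defn}
Let $y=(y_1,\ldots,y_g)\in\bC^g$, with repetitions allowed, and put $Y=\prod(t-y_i)$. A space $U\subset\bC[t]$ is \emph{$y$-cuspidal} if $Y^{\dim S-1}$ divides $\Wr(S)$ for every non-zero subspace $S\subset U$.
\end{defn}

Fix a non-zero polynomial $\delta$, and consider spaces of polynomials $U',U$ of dimensions $N',N$ with $\delta U'\subset U$. Call a degree of $U$ \emph{old} if it is a degree of $\delta U'$, and \emph{new} otherwise. Let $\iota$ be the number of pairs consisting of an old degree and a smaller new degree. Put
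\[
\Phi=\deg\Wr(U)-N'\deg\delta+\iota.
\]
For fixed $\delta$, this number depends only on the degrees of $U'$ and $U$.

\begin{lem}\label{lem:drop}
Let $(U',U,y)$ be defined over $\bC((\epsilon))$, with $\delta U'\subset U$ and $U$ a $y$-cuspidal space. Here $\delta$ is independent of $\epsilon$. Suppose that exactly $m\ge1$ of the $y_i$ tend to $\infty$ as $\epsilon\to0$. Let $\bar\Phi$ be the value of $\Phi$ for the limits $\bar U',\bar U$. Then
\[
\Phi-\bar\Phi\ge(N-2)m+1.
\]
\end{lem}

\begin{proof}
The space $\bar U$ has two complete flags: its degree flag, and the limit of the degree flag of $U$. Choose a basis $\bar u_1,\ldots,\bar u_N$ adapted to both. Lift it to a basis $u_1,\ldots,u_N$ adapted to the degree flag of $U$. The degrees $d_j=\deg u_j$ are then distinct, as are the degrees $\bar d_j=\deg\bar u_j$.

For a non-empty set $J$ of indices, exactly $\sum_{j\in J}(d_j-\bar d_j)$ roots of $\Wr(u_j:j\in J)$ tend to $\infty$. By hypothesis, at least $(|J|-1)m$ of them do. Writing $c_j=d_j-\bar d_j-m$, we find
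\begin{equation}\label{eq:plucker}
\sum_{c_j<0}|c_j|\le m.
\end{equation}

Let $I$ be the number of pairs $(i,j)$ with $\bar d_i<\bar d_j$ and $d_i>d_j$. We bound $I$ as in \cite{DG}. Each such pair satisfies
\[
\bar d_i<\bar d_j\le d_i-m\qquad\text{or}\qquad d_j-m<d_i-m<\bar d_j.
\]
The first alternative requires $c_i>0$, and for given $i$ it holds for at most $c_i$ values of $j$. The second requires $c_j<0$, and for given $j$ it holds for at most $|c_j|-1$ values of $i$. Together with \eqref{eq:plucker}, this gives
\begin{equation}\label{eq:DG}
\sum_jc_j-I\ge-\sum_{c_j<0}(2|c_j|-1)\ge-2m+1.
\end{equation}

We next compare $\iota$ with its value $\bar\iota$ in the limit. Let $J$ be the set of indices for which $\bar d_j$ is old. In the basis $\bar u_j$, the space $\delta\bar U'$ projects isomorphically onto the coordinates in $J$. Hence so does $\delta U'$, in the basis $u_j$. The number of old degrees of $U$ that are at least $e$ is the rank of the projection of $\delta U'$ to the coordinates with $d_j\ge e$. It is therefore at least $|\{j\in J:d_j\ge e\}|$. As this holds for every $e$,
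\[
\iota\ge|\{(i,j):i\in J,\ j\notin J,\ d_i>d_j\}|\ge\bar\iota-I.
\]
Thus $\Phi-\bar\Phi\ge Nm+\sum c_j-I$, and \eqref{eq:DG} finishes the proof.
\end{proof}

\begin{prop}\label{prop:moving}
Fix $\delta$ and the degrees of $U'$ and $U$. The variety of triples $(U',U,y)$, with $\delta U'\subset U$ and both spaces $y$-cuspidal, has dimension at most $\Phi-(N-2)g$.
\end{prop}

\begin{proof}
We use induction on $g$. Let $\Omega$ be an irreducible component.

Suppose first that $y$ is constant on $\Omega$, as it is when $g=0$. Choose a complement $U''$ to $\delta U'$ in $U$ whose degrees are the new degrees. There is a family of such complements of dimension $N'N''-\iota$. The Wronskians of $U'$ and $U''$ are divisible by $Y^{N'-1}$ and $Y^{N''-1}$. By \S\ref{sec:wr},
\[
\dim\Omega+N'N''-\iota\le\deg\Wr(U')+\deg\Wr(U'')-(N-2)g.
\]
The two degrees on the right add up to $\deg\Wr(U)-N'\deg\delta+N'N''$, which gives the bound.

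Suppose now that some $y_i$ is non-constant. Take the closure of $\Omega$ in the product of the two Grassmannians with $(\bP^1)^g$. The locus $y_i=\infty$ in this closure has a component $\Omega_0$ of dimension $\dim\Omega-1$. At a general point of $\Omega_0$, let $m$ be the number of infinite coordinates of $y$. Every subspace of a limit is a limit of subspaces, so both limit spaces are cuspidal with respect to the $g-m$ finite coordinates. By induction, and by Lemma \ref{lem:drop} applied to an arc through this point,
\[
\dim\Omega-1\le\bar\Phi-(N-2)(g-m)\le\Phi-(N-2)g-1.\qedhere
\]
\end{proof}

We restate this in terms of vanishing orders at $\infty$, regarding $\delta,U',U$ as sections of $\mathcal O(k),\mathcal O(d-k),\mathcal O(d)$. Let $e_0$ be the order of $\delta$. Let $h'(m)$ and $h(m)$ be the dimensions of the subspaces of $U'$ and $U$ of order at least $m$. The orders of $U$ are called old or new according to the corresponding degrees.

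\begin{cor}\label{cor:strata}
For general $y$, the locus in $G$ where $U',U$ are $y$-cuspidal and $\delta,U',U$ have prescribed orders at $\infty$ has dimension at most
\begin{equation}\label{eq:strata}
\rho-e_0-\sum_{m\text{ an order of }U'}\bigl(m+h'(m)-N'\bigr)-\sum_{m\text{ a new order of }U}\bigl(m+h(m)-N\bigr).
\end{equation}
\end{cor}

\begin{proof}
Let $\delta$ vary in Proposition \ref{prop:moving} and take a general fiber over $\bC^g$. Its dimension is at most $\deg\delta+\Phi-rg$. Now $\Phi$ is the sum of $\deg\Wr(U')$ and one term for each new degree, namely that degree minus the number of smaller degrees of $U$. Converting degrees to orders gives \eqref{eq:strata}.
\end{proof}

\subsection{Vanishing at general points}

Fix subsets $Q_1\supset\cdots\supset Q_{N'}$ and $E,Q,Z$ of the marked points. Fix integers $0\le\kappa_0\le N'$ and $0\le\kappa\le N''$. Let $\mathcal B$ parametrize a secant series on $C$, a complete flag $U'_\bullet$ in $U'$, and a subspace $K$ of dimension $\kappa_0+\kappa$ with $\delta U'_{\kappa_0}\subset K\subset U$, such that
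\[
\delta|_E=0,\qquad U'_j|_{Q_j}=0,\qquad K|_Q=0,\qquad U|_Z=0.
\]
The elements of $U'_j$ are regarded here as sections of $L'$.

\begin{prop}\label{prop:vanishing}
Assume one of the following:
\begin{enumerate}
\item[(a)] $\kappa=0$ or $\kappa_0=N'$;
\item[(b)] $\kappa=1$, $\kappa_0<N'$ and $|E|+|Q_{\kappa_0+1}|\le|Z|+1$.
\end{enumerate}
Then, for a general pointed curve,
\begin{equation}\label{eq:B}
\dim\mathcal B\le\rho-|E|+\binom{N'}2-\sum_j|Q_j|+\kappa(N-\kappa_0-\kappa-|Q|)-(N''-\kappa)|Z|.
\end{equation}
\end{prop}

By completing flags, one gets the same bound for partial flags in $U'$, with $\binom{N'}2$ replaced by the dimension of the partial flag variety.

\begin{proof}
\emph{Step 1: specialization.} Let $C_0$ be the rational curve with ordinary cusps at general points $y_1,\ldots,y_g$. Smooth it over a discrete valuation ring, with distinct sections $p_i$ that all specialize to $\infty$. The schemes $\mathcal B$ form a proper family as the smooth pointed curve varies. It is therefore enough to prove \eqref{eq:B} for the geometric generic fiber of this smoothing.

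Consider a point of $\mathcal B$ on that fiber. After base change, $L'$ and $L$ extend to flat families whose special fibers $L'_0,L_0$ are torsion-free of rank one \cite{AK}. After scaling, $\delta$ has a non-zero limit. The subspaces have limits of the same dimensions.

At an ordinary cusp, a torsion-free module of rank one is either free or isomorphic to the normalization. Hence $L_0$ is the subsheaf of the push-forward of $\mathcal O_{\bP^1}(d)$ given by one non-zero linear condition on the $1$-jet at each $y_i$. At a non-free point, the condition is vanishing at $y_i$. The same description applies to $L'_0$.

The limit of $\delta$ is regular at $y_i$. This is clear if $L'_0$ is free there. Otherwise, $\delta(t-y_i)\mathcal O_{\bP^1,y_i}$ is contained in $L_0$, so it is a proper ideal. The limit $(\delta,U',U)$ is thus a point of $G$. Any subspace of $U'$ or $U$ has at most one vanishing order less than $2$ at $y_i$, so both spaces are $y$-cuspidal.

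Let $\mathcal B_0$ be the variety of $y$-cuspidal points of $G$, together with $U'_\bullet$ and $K$, such that $\delta,U'_j,K,U$ have orders at least $|E|,|Q_j|,|Q|,|Z|$ at $\infty$. Every limit lies in $\mathcal B_0$. We claim that $\dim\mathcal B\le\dim\mathcal B_0$.

Map $\mathcal B$ to a product of symmetric powers of the curve, using the divisor of $\delta$ and the ramification divisors of the non-zero spaces among $U'_j,K,U$. The fibers are finite, by \S\ref{sec:wr}. The closure of the image is proper over the base, so its special fiber has dimension at least $\dim\mathcal B$. Each point of that special fiber is reached along an arc. Away from the cusps, its divisors are determined by the limit of the arc in $\mathcal B_0$. There are finitely many possibilities for the multiplicities at the cusps. This proves the claim.

\emph{Step 2: the count on $\mathcal B_0$.} Fix a stratum as in Corollary \ref{cor:strata} over which $\mathcal B_0$ is non-empty. Let $m_1>\cdots>m_{N'}$ be the orders of $U'$, and write $q_j=|Q_j|$ and $q=|Q|$. Then $e_0\ge|E|$ and $m_j\ge q_j$. The fibers of $\mathcal B_0$ over the stratum have dimension at most
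\begin{equation}\label{eq:fiber}
\sum_j\bigl(h'(q_j)-j\bigr)+\kappa\bigl(h(q)-\kappa_0-\kappa\bigr).
\end{equation}
The functions $m+h'(m)$ and $m+h(m)$ are non-decreasing. In particular,
\begin{equation}\label{eq:mono}
m_j+h'(m_j)-h'(q_j)\ge q_j.
\end{equation}
Likewise, every new order $m$ has $m+h(m)-N\ge|Z|$, and those with $m\ge q$ have $m+h(m)\ge q+h(q)$.

If at least $\kappa$ new orders are $\ge q$, then adding \eqref{eq:strata} and \eqref{eq:fiber} and using these inequalities gives \eqref{eq:B}. This is always the case under (a).

Otherwise, (b) holds and all orders of $U$ that are $\ge q$ are old. Then $h'(q-e_0)=h(q)\ge\kappa_0+1$. For $j=\kappa_0+1$, it follows that $m_j\ge q-e_0$, and we replace \eqref{eq:mono} by
\[
m_j+h'(m_j)-h'(q_j)\ge q-e_0+h(q)-N'.
\]
For all the new orders, use $m+h(m)-N\ge|Z|$. In the sum of \eqref{eq:strata} and \eqref{eq:fiber}, the terms $e_0$ and $h(q)$ now cancel. The resulting bound is the right side of \eqref{eq:B} plus $|E|+q_{\kappa_0+1}-|Z|-N''$. This extra term is at most zero by (b).
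\end{proof}

\section{From torus orbits to curve counts}\label{sec:counts}

Throughout this section, assume \eqref{eq:num} and
\begin{equation}\label{eq:H}
s=0\qquad\text{or}\qquad 2(d-n)\le g+1.
\end{equation}
In the second case, the Brill--Noether theorem shows that no line bundle of degree $d$ on $C$ has two independent sections vanishing at all of the $p_i$.

\subsection{Setup}

Let $V$ be the space of linear forms on $\bP^r$, and let $V'\subset V$ consist of those vanishing on the center of the blow-up. Lift the $x_i$ to vectors $\hat x_i\in V^\vee$. Then $\hat x$ is a general point of a space of dimension $nN$, and it embeds $V'\subset V$ in $\bC^n$ as a general flag.

Let $\overline H$ be the closure of the subtorus
\[
H=\{(\mu/\lambda,\lambda,\mu):\lambda,\mu\in T\}\quad\text{in}\quad\Pi_{1,n}\times\Pi_{N',n}\times\Pi_{N,n}.
\]
By \S\ref{sec:toric}, it carries subbundles $W_0,W',W$ of $\bC^n$ extending $\langle\mu/\lambda\rangle$, $\lambda V'$ and $\mu V$. Under coordinatewise multiplication, $W_0\cdot W'\subset W$, since this holds on $H$.

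Use Poincar\'e bundles for $L'$ and $L$ that are trivial along $p_1$. Twisting $\overline H$ by the torsor of trivializations of all $L'|_{p_i}$ and $L|_{p_i}$ gives a bundle $\cT\to\cG$ with fiber $\overline H$. On $\cT$, the evaluation maps at the $p_i$ may be compared with $W_0,W',W$.

\begin{defn}
The scheme $\cS\subset\cT$ of \emph{solutions} is defined by
\[
\ev(\delta)\in W_0,\qquad\ev(U')\subset W',\qquad\ev(U)\subset W.
\]
\end{defn}

\subsection{Excluding degenerate solutions}

\begin{prop}\label{prop:boundary}
Every solution lies over $H$, has $\ev(\delta)\ne0$, and has $\ev$ injective on $U'$ and $U$.
\end{prop}

\begin{proof}
We divide the solutions into finitely many types. For each type, we bound the dimension of the set of $\hat x$ that admit such a solution. We consider only those $\hat x$ for which the Pl\"ucker coordinates of $V'$ and $V$ are non-zero.

A point of $\overline H$ is the limit of an arc $(\lambda\epsilon^\alpha,\mu\epsilon^\beta)$, with $\alpha,\beta\in\mathbb Z^n$. Normalize so that $\min(\beta_i-\alpha_i)=0$. Then $W_0$ is spanned by the vector with entries $\mu_i/\lambda_i$ where $\alpha_i=\beta_i$, and $0$ elsewhere. Let $\tau',(F',A',Z')$ and $\tau,(F,A,Z)$ be the data attached in \S\ref{sec:toric} to $(\alpha,N')$ and $(\beta,N)$. We have $\tau\ge\tau'$.

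By \eqref{eq:limit}, $U'$ vanishes on $Z'$, and $U$ vanishes on $Z$. There are also linear maps $\psi':U'\to V'(-F')$ and $\psi:U\to V(-F)$ with
\[
u'(p_i)=\lambda_i\,\hat x_i(\psi'u')\quad(i\in A'),\qquad
u(p_i)=\mu_i\,\hat x_i(\psi u)\quad(i\in A).
\]
Let $K',K$ be their kernels and $m',m$ their ranks. Then $K'$ vanishes at the marked points outside $F'$, and $K$ at those outside $F$. Moreover,
\begin{equation}\label{eq:ranks}
m'+|F'|\le N',\qquad m+|F|\le N.
\end{equation}
The secant series and $\psi',\psi,\lambda,\mu$ determine the restriction of $\hat x_i$ to $\im\psi'$ for $i\notin Z'$, and to $\im\psi$ for $i\notin Z$.

Write $\kappa'=N'-m'$. Let $\kappa$ be the dimension of the image of $K$ in $U/\delta U'$, and write $m''=N''-\kappa$. In each case below, we specify a set $E$ on which $\delta$ vanishes, and check that Proposition \ref{prop:vanishing} applies. It shows that the secant series, together with $K'$ and $K$, moves in dimension at most
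\begin{equation}\label{eq:c1}
\rho-|E|+\kappa'(m'+|F'|-n)+\kappa(m+|F|-n)-m'|Z'|-m''|Z|.
\end{equation}
In Cases 1 and 2, the maps $\psi',\psi$ with these kernels depend on at most $m'N'+m''N$ parameters, and $\hat x$ is subject to $m'(n-|Z'|)+m''(n-|Z|)$ independent linear conditions. By \eqref{eq:rho}, the total number of parameters other than $\lambda,\mu$ is then at most
\begin{equation}\label{eq:c2}
nN-n+1-|E|-\Delta,\qquad\Delta=\kappa'(N'-m'-|F'|)+\kappa(N-m-|F|).
\end{equation}
Both terms of $\Delta$ are non-negative, by \eqref{eq:ranks}.

\smallskip
\emph{Case 1: $\tau=\tau'$ and $\ev(\delta)\ne0$.} Since $\beta\ge\alpha$, we have $F\subset F'$, $Z'\subset Z$ and $A\setminus A'\subset F'$. The section $\delta$ vanishes on $Z\setminus Z'$ and on $A\cap F'$. After rescaling $\lambda$, we have $\mu_i=\delta(p_i)\lambda_i$ on $A\cap A'$.

For $u'\in U'$, it follows that $\psi(\delta u')-\psi'(u')$ vanishes on $F\cup A$. This set has at least $N$ elements, so $\psi(\delta u')=\psi'(u')$. Hence $K\cap\delta U'=\delta K'$ and $m=m'+m''$. This justifies the counts of parameters and conditions above.

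We have $\kappa\le1$. This is clear if $s=0$. Otherwise, $|F|\le|F'|\le\kappa'$, so $K$ contains $\kappa$ independent sections vanishing at every $p_i$, and \eqref{eq:H} applies. Let $E$ consist of $Z\setminus Z'$, together with one point of $A\cap F'$ if there is one. Then $|E|+|Z'|\le|Z|+1$, so Proposition \ref{prop:vanishing} applies with $\kappa_0=\kappa'$.

The scalars $\lambda,\mu$ contribute $|A\cup A'|$ parameters. Scaling them together, and scaling $\psi$ inversely, does not change $\hat x$. Thus $\hat x$ moves in dimension at most
\[
nN-(n-|A\cup A'|)-|E|-\Delta.
\]
For general $\hat x$, the three subtracted terms must vanish. The first gives $Z'=F=\emptyset$. The second then gives $Z=F'=\emptyset$, and the third gives $\kappa'=\kappa=0$. The solution is therefore as claimed.

\smallskip
In the remaining cases, $\tau>\tau'$ or $\ev(\delta)=0$. Then $\delta$ vanishes on $E=(A\cup Z)\setminus Z'$, so $\delta U'\subset K$ and $m=m''$. Proposition \ref{prop:vanishing} applies with $\kappa_0=N'$. Note that
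\[
|A'|+|A|-|E|\le n-|F'|.
\]
The pairs $(\lambda,\psi')$ and $(\mu,\psi)$ can now be rescaled separately without changing $\hat x$.

The intersection $\im\psi'\cap\im\psi$ has dimension at most $1$. If $s=0$, this holds because $m\le1$. Otherwise, a larger intersection would give $\dim V'(-F)\ge2$, so $|F|\le N'-2$. Then $\delta U'$ would contain two independent sections vanishing at every $p_i$, contrary to \eqref{eq:H}.

\smallskip
\emph{Case 2: the intersection is zero.} The conditions on $\hat x$ are independent, so \eqref{eq:c2} is valid. Adding $|A'|+|A|-2$ for the scalars, we find that $\hat x$ moves in dimension at most
\begin{equation}\label{eq:c3}
nN-1-|F'|.
\end{equation}
Hence $\hat x$ is not general.

\smallskip
\emph{Case 3: the intersection is a line.} Let it be spanned by $v=\psi'(u')=\psi(u)$, and put $B=\{i\in A':\hat x_i(v)=0\}$. We make three changes to the count of Case 2.

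First, $K'+\langle u'\rangle$ vanishes on $Z'\cup B$. Applying Proposition \ref{prop:vanishing} to the flag $K'\subset K'+\langle u'\rangle\subset U'$ adds $m'-1-|B|$ to \eqref{eq:c1}.

Second, this flag and $\psi'$ determine the line $\langle v\rangle$. Requiring $\im\psi$ to contain it removes $N-m''$ parameters.

Third, one condition on $\hat x_i$ is lost for each $i\notin Z\cup Z'$. If $\hat x_i(v)\ne0$, then $i\in A\cap A'$ and $\mu_i=\lambda_iu(p_i)/u'(p_i)$, so one parameter is lost as well. If $\hat x_i(v)=0$, then $i\in B\cup F'$. The net increase is at most $|B|+|F'|$.

Since $m'+m''\le N$, the three changes add at most $|F'|-1$ to \eqref{eq:c3}. Again $\hat x$ is not general.
\end{proof}

\begin{cor}\label{cor:iso}
The schemes $\cS$ and $M$ are isomorphic and finite.
\end{cor}

\begin{proof}
By Proposition \ref{prop:boundary}, evaluation gives isomorphisms of vector bundles $\langle\delta\rangle\cong W_0$, $U'\cong\lambda V'$ and $U\cong\mu V$ on $\cS$. We obtain an isomorphism $\phi=\ev^{-1}\circ\mu:V\to U$, defined up to scaling, with $\phi(V')=\delta U'$. It defines a morphism $C\to X$ of class $(d,k)$ unless $U'$ has a base-point or $U$ has a base-point at a zero of $\delta$.

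In the first event, moving the base-point into $\delta$ gives a secant series of class $(d,k+1)$. This operation is finite-to-one, so such series move in dimension at most $\rho-(N'-1)$. In the second event, removing the point gives a series of class $(d-1,k-1)$. Such series move in dimension at most $\rho-N''$, including the choice of the point. Both bounds are less than $\rho$. The choice of $\phi$ contributes $N'^2+N''N-1=rn-\rho$ parameters, so neither event occurs for general $x\in X^n$.

We thus have a morphism $\cS\to M$. Conversely, a family of maps in $M$ gives a family of secant series and an isomorphism $\phi$, because the $x_i$ span $\bP^r$. The equations $\ev\circ\phi=\mu$ and $\lambda=\mu/\ev(\delta)$ then define the inverse morphism. Finally, the pairs consisting of a secant series and $\phi$ form a scheme of dimension at most $rn$, so $M$ is finite for general $x$.
\end{proof}

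\section{The intersection number}\label{sec:integral}

On $\cG$, define $\xi,a,b$ as on $G$, using the tautological bundles $\langle\delta\rangle$, $U'$ and $U/\delta U'$.

\subsection{Reduction to genus $0$}

\begin{prop}\label{prop:genus}
The scheme $\cG$ is a local complete intersection. For every polynomial $P(\xi,a,b)$ of degree $\rho$, symmetric in $a$ and in $b$, we have $\int_{\cG}P=\int_G\Theta^gP$.
\end{prop}

\begin{proof}
Let $E^0\to E^1$ be a map of vector bundles, with $E^0-E^1$ of rank $\chi$. The $h$-planes $S$ in its kernel form the zero scheme of a section of $\Hom(S,E^1)$ on $\Gr(h,E^0)$. Let $t_j$ be the Chern roots of $S^\vee$. By the Gysin formula for Grassmann bundles, the push-forward of $R(t)\,c_{\rm top}(\Hom(S,E^1))$ is the coefficient of $(t_1\cdots t_h)^{-1}$ in
\[
\frac{R(t)}{h!}\prod_{i\ne j}(t_i-t_j)\prod_jt_j^{-\chi}\,c_{1/t_j}(E^1-E^0),
\]
where $c_u$ denotes the Chern polynomial.

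The scheme $\cG$ is obtained from $\Pic^{d-k}(C)\times\Pic^d(C)$ by three such constructions. They use the complexes $R\Gamma(L\otimes L'^{-1})$, $R\Gamma(L')$ and $R\Gamma(L)/\delta U'$, in this order. Since $\cG$ has the expected dimension, it is a local complete intersection, and the formula computes integrals over its fundamental class.

For a normalized Poincar\'e bundle, $c(-R\Gamma(L))=e^\theta$ \cite[Chapter VII]{ACGH}. Let $\theta',\theta$ be the theta classes of the two factors, and let $\theta_0$ be the pullback of the theta class by the difference map. Each of the three ranks is smaller by $g$ than in genus $0$. The expression whose coefficient we extract is therefore the one for $G$, multiplied by
\[
\bigl(\xi\,e_{N'}(a)e_{N''}(b)\bigr)^g\exp(\alpha\theta'+\beta\theta+\gamma\theta_0),
\qquad\alpha=\sum a_j^{-1},\quad\beta=\sum b_j^{-1},\quad\gamma=\xi^{-1}.
\]
Computing in a symplectic basis of $H^1(C)$, the integral of the exponential is
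\[
\det\begin{pmatrix}\alpha+\gamma&-\gamma\\-\gamma&\beta+\gamma\end{pmatrix}^g=(\alpha\beta+\alpha\gamma+\beta\gamma)^g.\]
Multiplying by the first factor gives $\Theta^g$.
\end{proof}

\subsection{Degeneration of the orbit closure}

\begin{prop}\label{prop:Gamma}
We have
\[
\int_{\overline H}c_{\rm top}\bigl((\bC^n/W_0)\otimes\xi\bigr)\prod_jc_{\rm top}\bigl((\bC^n/W')\otimes a_j\bigr)\prod_jc_{\rm top}\bigl((\bC^n/W)\otimes b_j\bigr)=\Gamma.
\]
\end{prop}

\begin{proof}
We use the displacement rule of Fulton--Sturmfels \cite{FS}. Translate the real cocharacter space of a subtorus by a generic vector. The rule says that the class of the closure of the subtorus is the sum of the orbit closures of those cones, of complementary dimension, that meet the translate. Each is weighted by the index of the sum of the two cocharacter lattices.

Let $(\eta,\alpha,\beta)$ be a cocharacter of $T^3$. Normalize it so that the three thresholds $\tau$ of \S\ref{sec:toric} are zero; in particular, $\eta\ge0$. For generic $\gamma_1<\cdots<\gamma_n$, the translate consists of the triples satisfying
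\[
\beta_i-\alpha_i-\eta_i=\gamma_i-c\qquad(1\le i\le n)
\]
for some $c\in\mathbb R$. In the relative interior of a cone of dimension $n-1$, exactly $n-1$ of the $3n$ coordinates are non-zero. At most one right side vanishes. Hence $c=\gamma_{i_0}$ for some $i_0$, and exactly one of $\eta_i,\alpha_i,\beta_i$ is non-zero for each $i\ne i_0$. The possibilities are
\[
i>i_0:\quad\alpha_i<0\ \text{ or }\ \beta_i>0;\qquad\qquad
i<i_0:\quad\beta_i<0,\ \ \alpha_i>0\ \text{ or }\ \eta_i>0.
\]
Every such assignment that describes a cone of the fan occurs. Its weight is $1$. Indeed, modulo the cocharacters of $H$, its rays are the standard vectors with $i\ne i_0$, up to sign, and these form a basis of $\mathbb Z^n/\mathbb Z(1,\ldots,1)$.

Suppose the five possibilities occur $i,z,h,j,l$ times, in the order listed. There are $\binom{i+z}{i}\frac{(h+j+l)!}{h!\,j!\,l!}$ such assignments. Each has orbit closure
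\[
\bP^{n-1-l}\times\Pi_{N'-i,\,n-i-j}\times\Pi_{N-h,\,n-h-z}.
\]
By \eqref{eq:limit}, the three quotient bundles restrict to those of the three factors, plus trivial summands of ranks $l,j,z$. The trivial summands contribute $\xi^le_{N'}(a)^je_{N''}(b)^z$. The integral over the first factor is $1$, and the other two are given by \eqref{eq:Dint}. Assignments that do not describe a cone give zero terms in \eqref{eq:Gamma}, by our convention on $\sD$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems \ref{thm:point} and \ref{thm:linear}]
Assume \eqref{eq:H}. The first two conditions defining $\cS$ are the vanishing of sections of $\Hom(\langle\delta\rangle,\bC^n/W_0)$ and $\Hom(U',\bC^n/W')$. On their zero scheme, we have $\ev(\delta U')\subset W$. There, the third condition is the vanishing of a section of $\Hom(U/\delta U',\bC^n/W)$. The three ranks add up to $\rho+2n-2=\dim\cT$.

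By Propositions \ref{prop:boundary} and \ref{prop:genus}, $\cT$ is Cohen--Macaulay along the finite scheme $\cS$. The length of $\cS$ is therefore the integral of the product of the three top Chern classes \cite[Proposition 14.1]{Fu}.

The line bundles $L'|_{p_i}$ and $L|_{p_i}$ are topologically trivial on $\cG$, so this integral can be computed on $\cG\times\overline H$. By Corollary \ref{cor:iso} and Propositions \ref{prop:Gamma} and \ref{prop:genus},
\[
\operatorname{length}(M)=\int_{\cG}\Gamma=\int_G\Theta^g\,\Gamma.
\]
This proves Theorem \ref{thm:linear}(a).

If $s=0$, then $b$ is a single variable, and a word in one letter has no descents. Thus $\sD^1_m(b)=1$ for $m\ge1$, and $\sD^\nu_m(b)=0$ for $\nu>1$. Only the terms with $h=r$ survive in \eqref{eq:Gamma}, and we obtain Theorem \ref{thm:point}.

For Theorem \ref{thm:linear}(b), compose $f\in M$ with the projection $X\to\bP^{N'-1}$. The result is a non-degenerate map of degree $d-k$ sending the $p_i$ to general points. The Brill--Noether theorem requires
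\[
N'(d-k)-(N'-1)(n+g-1)\ge0.
\]
By \eqref{eq:num}, the left side equals $(s+1)(n+g-1-d)-k$.
\end{proof}

\begin{prop}\label{prop:reduced}
If $k=0$ or $d\ge g+r$, then $M$ is reduced.
\end{prop}

\begin{proof}
The scheme of non-degenerate maps $C\to X$ of class $(d,k)$ is smooth over $\cG$, and has pure dimension $rn$ if non-empty. By generic smoothness, it suffices to show that $\cG$ is generically smooth. Recall that the schemes of linear series on $C$ are smooth, by the Gieseker--Petri theorem. If $k=0$, then $\cG$ is a Grassmann bundle over $G^r_d(C)$, and we are done.

Now let $d\ge g+r$. The locus in $\cG$ where $h^1(L)=0$ is a Grassmann bundle over an open subset of $G^{N'-1}_{d-k}(C)\times\Sym^kC$, so it is smooth. Consider the locus where $h^1(L)=h>0$. There, $h^0(L)=N+t$ with $t\ge h$. Replacing $U$ by $H^0(L)$ maps this locus to the scheme of secant series with $N''+t$ in place of $N''$. That scheme has dimension at most $\rho-N''t-th$, and the fibers have dimension $N''t$. The locus therefore has dimension less than $\rho$, and contains no component of $\cG$.
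\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} A. Altman and S. Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980).

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem{CL1} A. Cela and C. Lian, \emph{Fixed-domain curve counts for blow-ups of projective space}, arXiv:2303.03433.

\bibitem{CL2} A. Cela and C. Lian, \emph{Complete quasimaps to $\Bl_{\bP^s}(\bP^r)$}, \'Epijournal G\'eom. Alg\'ebrique 10 (2026), Article 25; arXiv:2505.14672.

\bibitem{CL3} A. Cela and C. Lian, \emph{Interpolation for rational curves with secants}, arXiv:2607.01432.

\bibitem{CHZ} E. Cotterill, X. He and N. Zhang, \emph{Secant planes of a general curve via degenerations}, Geom. Dedicata 211 (2021).

\bibitem{DG} P. Diaconis and R. Graham, \emph{Spearman's footrule as a measure of disarray}, J. Roy. Statist. Soc. Ser. B 39 (1977).

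\bibitem{EH} D. Eisenbud and J. Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. 74 (1983).

\bibitem{Fa} G. Farkas, \emph{Higher ramification and varieties of secant divisors on the generic curve}, J. Lond. Math. Soc. 78 (2008).

\bibitem{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{FS} W. Fulton and B. Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997).

\bibitem{K} A. Klyachko, \emph{Toric varieties and flag varieties}, Proc. Steklov Inst. Math. 208 (1995).

\bibitem{L} C. Lian, \emph{Degenerations of complete collineations and geometric Tevelev degrees of $\bP^r$}, arXiv:2308.00046.

\bibitem{L2} C. Lian, \emph{Torus orbit closures and 1-strip-less tableaux}, arXiv:2305.11289.

\bibitem{LP} C. Lian and R. Pandharipande, \emph{Enumerativity of virtual Tevelev degrees}, arXiv:2110.05520.

\bibitem{LS} C. Lian and N. Sakran, \emph{Enumerating log rational curves on some toric varieties}, arXiv:2506.13975.

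\end{thebibliography}

\end{document}
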